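\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\one}{\mathbf 1}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[Coulomb systems in the plane]{On the stability of Coulomb systems in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let finitely many charged quantum particles move in a plane and interact through the Coulomb potential $1/r$, or through a screened version of it. The system is called {\it stable} if its energy lies strictly below that of any two separated fragments. In space, the stability of as few as three unit charges depends on their masses. We first prove that in the plane every neutral system, and every system of integer charges with net charge $\pm1$, is stable {\it for all masses}, as long as the exclusion principle permits a symmetric spatial state. In particular, there is no critical mass ratio for trions, biexcitons or donor-bound excitons. We then prove a converse, which shows that unit Coulomb charges are stable for all masses if and only if their net charge is $0$ or $\pm 1$. Lastly, we show that stability persists in sufficiently thin quantum wells.
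\end{abstract}

\maketitle

\section{Introduction}

In an atomically thin semiconductor, electrons and holes are confined to a plane, while the electric field between them spreads through the surrounding space. They combine into excitons, trions, biexcitons and complexes attached to impurities, and these are seen as lines in the optical spectrum \cite{mak}. Since the effective masses change from one material to the next, one would like to know {\it which complexes exist for which masses.}

We consider particles at positions $x_1,\dots,x_N\in\R^2$, with masses $m_i$ and charges $e_i$. The interaction energy of a pair is $e_ie_jV(x_i-x_j)$. The following assumptions are in force throughout.

\subsubsection*{Hypotheses}
\begin{enumerate}
\item The charges are non-zero real numbers.
\item The masses lie in $(0,\infty]$, and at most one is infinite.
\item $V$ is even, non-negative, and positive on a set of positive measure.
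\item $V\in L^p_{\rm loc}(\R^2)$ for some $p>1$, and $V(x)\to0$ as $|x|\to\infty$.
\end{enumerate}

An infinite mass describes an impurity. The main examples of $V$ are the Coulomb potential and the Rytova--Keldysh potential of a polarizable film \cite{keldysh}:
\[
V(x)=\frac1{|x|},\qquad V(x)=\int_0^\infty\frac{e^{-t}\,dt}{\sqrt{|x|^2+r_0^2t^2}}.
\]

A {\it cluster} is a non-empty subset $A$ of $S=\{1,\dots,N\}$, and its charge is $Z_A=\sum_{i\in A}e_i$. Let $H_A$ be the operator
\[
-\sum_{i\in A}\frac1{2m_i}\Delta_{x_i}+\sum_{i,j\in A,\ i<j}e_ie_jV(x_i-x_j)
\]
with the center of mass removed, and let $E_A$ be the infimum of its spectrum. For a single particle, $E_A=0$. We impose no permutation symmetry; the statistics of the particles are discussed in Remark~\ref{pauli}.

\begin{definition}
The {\it dissociation threshold} of a cluster $A$ with at least two particles is
\[
\Theta_A=\min\,(E_B+E_{B'}),
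\]
where the minimum is over all splittings of $A$ into two disjoint clusters $B,B'$. The cluster is {\it stable} if $E_A<\Theta_A$. A single particle is stable by convention.
\end{definition}

The threshold is the bottom of the essential spectrum. Thus a cluster is stable precisely when its discrete spectrum is non-empty.

In $\R^3$, deciding stability as a function of the masses is a classical problem. It goes back to Wheeler \cite{wheeler} and, for semiconductors, to Lampert \cite{lampert}; see the survey \cite{arv}. Fragments of opposite charge always bind, by the argument of Zhislin \cite{zhislin}. The difficulty lies with {\it neutral} fragments, and here the answer depends on the masses. We recall two results of opposite type.

\begin{theorem}[Hill \cite{hill}]
In $\R^3$, the Coulomb system with charges $(1,-1,-1)$ and $m_2=m_3$ is stable for every $m_1$.
\end{theorem}

\begin{theorem}[Gridnev, Greiner and Greiner \cite{ggg}]
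In $\R^3$, the Coulomb system with charges $(1,-1,-1)$ is not stable if $m_3$ is smaller than an absolute constant times the reduced mass of the first two particles.
\end{theorem}

The shape of the region of stability between these two regimes was studied by Martin, Richard and Wu \cite{mrw}. Among systems of four charges, the positronium and hydrogen molecules are stable \cite{ho,rfgs}, whereas the hydrogen--antihydrogen molecule is not \cite{gg}.

In the plane, the problem has been studied mainly by numerical methods. Computations along particular families of masses show that trions and biexcitons are bound more strongly than in space \cite{sa,usv,mostaani}. For an exciton attached to an ionized donor, Stauffer and St\'eb\'e \cite{ss} reported a critical value of about $0.88$ for the ratio of the electron mass to the hole mass. A variational computation can only bound such a value from below, so it leaves the following question open.

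\begin{question}\label{ques}
{\it For which masses is a planar system of three, four or more unit charges stable? Are there critical mass ratios, as there are in space?}
\end{question}

It is a familiar heuristic that any attraction suffices for binding in two dimensions. The precise statement for one particle is the following.

\begin{theorem}[Simon \cite{simon76}]
Let $W\not\equiv0$ be a real function on $\R^2$ such that $|W|^{1+\delta}$ and $(1+|x|^\delta)|W|$ are integrable for some $\delta>0$. Then $-\Delta+\lambda W$ has a negative eigenvalue for all small $\lambda>0$ if and only if $\int W\le0$.
\end{theorem}

Related variational criteria for $N$ particles in one and two dimensions were given by Perez, Malta and Coutinho \cite{pmc}. A neutral fragment, however, need not be attractive. A planar hydrogen atom {\it repels} a distant electron with an averaged potential of order $r^{-3}$, which dominates the polarization attraction of order $r^{-4}$. For a pair with equal masses, the averaged potential vanishes identically. Moreover, the individual pair potentials are not integrable.

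Our first main result shows that neutral fragments nevertheless always bind.

\begin{theorem}\label{main}
Let $N\ge2$, and assume that
\begin{equation}\label{cond}
Z_AZ_B\le0\quad\text{for every splitting of $S$ into two clusters $A,B$}.
\end{equation}
Then the system is stable for every choice of the masses.
\end{theorem}

Condition \eqref{cond} says that no cluster has charge strictly between $0$ and $Z_S$. It holds for every neutral system, and for every system of integer charges with $Z_S=\pm1$. Hence the planar donor-bound exciton has no critical mass ratio, and the planar hydrogen--antihydrogen molecule is stable. To our knowledge, the theorem is new even for three unit Coulomb charges of arbitrary masses.

Our second result goes in the opposite direction.

\begin{theorem}\label{converse}
Let $V(x)=1/|x|$. Let $A\neq S$ be a stable cluster, and assume that $e_jZ_A>0$ for all $j\notin A$. Then there is $m_*>0$, depending only on the charges and on the masses in $A$, such that the system is not stable if $m_j\le m_*$ for all $j\notin A$.
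\end{theorem}

Together, the two theorems determine exactly when Question~\ref{ques} has an answer independent of the masses.

\begin{cor}\label{iff}
Let $V(x)=1/|x|$.
\begin{enumerate}
\item A system of $N\ge2$ charges $\pm1$ is stable for all masses if and only if $|Z_S|\le1$.
\item Three charges $e_1>0>e_2,e_3$ are stable for all masses if and only if $e_1\ge\max(|e_2|,|e_3|)$.
\end{enumerate}
\end{cor}

\begin{rem}\label{pauli}
The ground state in Theorem~\ref{main} is unique and positive, hence symmetric under permutations of identical particles. Imposing statistics can only raise the energies of the fragments. The theorem therefore applies to bosons, and to fermions whenever the number of particles of each species is at most its number of internal states, since the antisymmetry can then be carried by the internal variables. With spin $1/2$ this allows two particles of each species, which covers all trions and biexcitons. With an additional twofold valley degeneracy it allows four. We make no claim of stability for the remaining fermionic systems, but see Proposition~\ref{foreign}.
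\end{rem}

Our last result concerns particles in a well of positive width.

\begin{theorem}\label{thin}
Let the masses be finite, and assume \eqref{cond}. Confine the particles to $\R^2\times(-a,a)$ with the Dirichlet condition, and let them interact through the Coulomb potential of $\R^3$. Then there is $\alpha>0$, depending on the masses and charges, such that the system is stable for all $a\in(0,\alpha)$.
\end{theorem}

The proof of Theorem~\ref{main} starts from the product of the ground states of two fragments, which is constant in their relative position. Because the plane is parabolic, this product can be cut off at an arbitrarily small cost in kinetic energy. If one fragment is neutral, the cost in potential energy is also arbitrarily small, although it is a sum of terms which may diverge. A fixed, compactly supported correction then lowers the energy by a definite amount. The use of such a correction is due to Goldstone and Jaffe \cite{gj} for bent tubes, and it was combined with two-dimensional cutoffs for curved layers in \cite{dek,lr}. Corrections which correlate two neutral atoms also underlie the work of Lieb and Thirring \cite{lt}.

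In \S\ref{sec2} we collect the facts we need about the threshold. In \S\ref{sec3} we show that two stable clusters bind unless they carry charges of the same sign, and we deduce Theorem~\ref{main}. Theorem~\ref{converse} and Corollary~\ref{iff} are proved in \S\ref{sec4}. The proof of Theorem~\ref{thin} and some extensions are in \S\ref{sec5}.

\section{Variational principles and the dissociation threshold}\label{sec2}

The material in this section is standard; see \cite[Chapter 3]{cfks}. We include the arguments because $1/|x|$ is not locally square integrable in the plane, so that we must work with quadratic forms. All functions are real.

For a cluster $A$, let $\X_A$ be the quotient of $(\R^2)^A$ by simultaneous translations. We fix a Euclidean norm on it. Regarding functions on $\X_A$ as translation invariant functions of the $x_i$, we set
\begin{align}
|\n f|_A^2&=\sum_{i\in A}\frac1{2m_i}|\n_{x_i}f|^2,\notag\\
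q_A(f)&=\int_{\X_A}\Big(|\n f|_A^2+\sum_{i,j\in A,\ i<j}e_ie_jV(x_i-x_j)f^2\Big).\label{form}
\end{align}
Since $\sum_i\n_{x_i}f=0$, the first expression is positive definite even if one mass is infinite. By Hypothesis (4) and the Sobolev inequality, for each $\eps>0$ there is $C_\eps$ such that
\begin{equation}\label{formbound}
\int_{\R^2}Vu^2\le\eps\int_{\R^2}|\n u|^2+C_\eps\int_{\R^2}u^2.
\end{equation}
Applying this in each variable $x_i-x_j$, we see that $q_A$ is closed and bounded below on $H^1(\X_A)$, with core $C_0^\infty(\X_A)$. It defines $H_A$, and
\[
E_A=\inf_{f\ne0}\frac{q_A(f)}{\|f\|^2}.
\]
For a single particle, $\X_A$ is a point and $q_A=0$.

Let $M_A$ be the total mass of $A$ and $X_A$ its center of mass. If $A$ contains a particle of infinite mass, $X_A$ is the position of that particle. For disjoint clusters $A$ and $B$, we use on $\X_{A\cup B}=\X_A\times\X_B\times\R^2$ the coordinates
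\[
\xi_i=x_i-X_A\ \ (i\in A),\qquad \eta_j=x_j-X_B\ \ (j\in B),\qquad R=X_A-X_B.
\]
The chain rule gives
\begin{equation}\label{split}
|\n f|_{A\cup B}^2=|\n_\xi f|_A^2+|\n_\eta f|_B^2+\frac1{2\mu}|\n_Rf|^2,
\qquad \frac1\mu=\frac1{M_A}+\frac1{M_B}.
\end{equation}
The potential energy of $A\cup B$ is the sum of those of $A$ and $B$ and of the interaction
\begin{equation}\label{inter}
I=\sum_{i\in A,\ j\in B}e_ie_jV(R+\xi_i-\eta_j).
\end{equation}

\begin{lemma}\label{subadd}
For disjoint clusters, $E_{A\cup B}\le E_A+E_B$. Moreover, every cluster $A$ has a partition into stable clusters $A_1,\dots,A_k$ such that
\[
E_A=E_{A_1}+\dots+E_{A_k},
\]
and $k\ge2$ if $A$ is not stable.
\end{lemma}

\begin{proof}
Use the test function $f_A(\xi)f_B(\eta)g(R-R_0)$. Here the three factors are normalized, smooth and compactly supported, $f_A$ and $f_B$ almost minimize $q_A$ and $q_B$, and $\int|\n g|^2$ is small. As $|R_0|\to\infty$, $I$ tends to zero uniformly on the support. This proves the inequality.

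It follows that $E_A\le\Theta_A$. If $A$ is not stable, then $E_A=E_B+E_{B'}$ for some splitting, and the second assertion follows by induction on the number of particles.
\end{proof}

\begin{lemma}\label{ground}
Let $A$ be stable. Then $E_A$ is a simple isolated eigenvalue. Its normalized eigenfunction $\psi_A$ can be chosen continuous and strictly positive, and
\begin{equation}\label{moment}
\int_{\X_A}|x|^2\psi_A^2<\infty.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $A$ has at least two particles. We claim that for each $\eps>0$ there is $\rho>0$ such that
\begin{equation}\label{exterior}
q_A(f)\ge(\Theta_A-\eps)\|f\|^2\quad\text{whenever $f=0$ on $\{|x|<\rho\}$}.
\end{equation}
At a point of the unit sphere of $\X_A$, the particles do not all coincide, so they can be split into two clusters at a positive distance. By compactness, there are $c>0$ and smooth functions $J_{BB'}$ on $\X_A\setminus\{0\}$, homogeneous of degree zero and indexed by the splittings, such that $\sum J_{BB'}^2=1$ and
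\[
|x_i-x_j|\ge c|x|\quad\text{on the support of $J_{BB'}$, for $i\in B$, $j\in B'$}.
\]
We have
\[
q_A(f)=\sum q_A(J_{BB'}f)-\sum\int|\n J_{BB'}|_A^2f^2.
\]
The last term is $O(\rho^{-2})\|f\|^2$. By \eqref{split} and the decay of $V$,
\[
q_A(J_{BB'}f)\ge\big(E_B+E_{B'}-o(1)\big)\|J_{BB'}f\|^2\quad\text{as }\rho\to\infty.
\]
This proves \eqref{exterior}. Together with Rellich's compactness theorem, it shows that the spectrum below $\Theta_A$ is discrete. So $E_A$ is an isolated eigenvalue.

The potential in \eqref{form} belongs to the Kato class. Hence eigenfunctions are continuous, and non-negative ones satisfy the Harnack inequality \cite{simon82}. The absolute value of a minimizer is a minimizer, so no minimizer vanishes anywhere. It follows that the eigenvalue is simple.

Finally, for a bounded Lipschitz function $h$, the eigenvalue equation gives
\[
q_A(h\psi_A)-E_A\|h\psi_A\|^2=\int|\n h|_A^2\psi_A^2.
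\]
Take $\eps=(\Theta_A-E_A)/2$ in \eqref{exterior}, and let $h=\min\{(|x|-\rho)_+,n\}$. Then $\eps\|h\psi_A\|^2$ is bounded independently of $n$. Letting $n\to\infty$ gives \eqref{moment}.
\end{proof}

\section{Parabolicity and neutral clusters}\label{sec3}

The plane is {\it parabolic}: the constant function $1$ can be approximated by compactly supported functions whose Dirichlet integrals tend to zero. We need cutoffs which also control the potential they generate.

\begin{lemma}\label{cutoff}
There are radial functions $\phi_n\in C_0^\infty(\R^2)$, equal to $1$ on $\{|R|\le n\}$, and numbers $\delta_n\to0$, such that
\[
\int_{\R^2}|\n\phi_n|^2\to0,
\]
and such that the functions $U_n(z)=\int_{\R^2}V(R+z)\phi_n(R)^2\,dR$ satisfy
\begin{equation}\label{flat}
|U_n(z)-U_n(0)|\le\delta_n|z|^2\quad\text{for all }z\in\R^2.
\end{equation}
\end{lemma}

\begin{proof}
Fix a smooth function $\theta$ which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For $n\ge3$, let
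\[
\phi_n(R)=\theta\Big(\frac{\log|R|}{\log n}\Big).
\]
The derivatives of $\phi_n$ are supported in $\{n\le|R|\le n^2\}$, where
\[
|\n\phi_n|\le\frac C{|R|\log n},\qquad |\n^2(\phi_n^2)|\le\frac C{|R|^2\log n}.
\]
Therefore
\[
\int|\n\phi_n|^2\le\frac C{\log n},\qquad
\|\n^2(\phi_n^2)\|_{L^1}\le C,\qquad
\|\n^2(\phi_n^2)\|_{L^\infty}\le\frac C{n^2}.
\]
Given $\eps>0$, write $V=V_1+V_2$ with $V_1\in L^1$ and $|V_2|\le\eps$. Since $U_n(z)=\int V(R)\phi_n(R-z)^2\,dR$, we obtain
\[
\|\n^2U_n\|_{L^\infty}\le Cn^{-2}\|V_1\|_{L^1}+C\eps.
\]
Hence $\|\n^2U_n\|_{L^\infty}\to0$. Both $V$ and $\phi_n$ are even, so $U_n$ is even and $\n U_n(0)=0$. Taylor's formula now gives \eqref{flat}.
\end{proof}

For the Coulomb potential $U_n(0)\to\infty$, but by \eqref{flat} the divergent part of $U_n$ is a constant. A neutral cluster does not feel a constant potential. This is the reason for the next result.

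\begin{theorem}\label{two}
Let $A$ and $B$ be disjoint stable clusters with $Z_AZ_B\le0$. Then
\[
E_{A\cup B}<E_A+E_B.
\]
\end{theorem}

\begin{proof}
Let $\Psi(\xi,\eta)=\psi_A(\xi)\psi_B(\eta)$, and put
\[
Q(f,f)=q_{A\cup B}(f)-(E_A+E_B)\|f\|^2.
\]
We write $Q(f,g)$ for the associated symmetric bilinear form. We must find $f$ with $Q(f,f)<0$.

We first consider $\phi_n(R)\Psi$. By \eqref{split} and \eqref{inter},
\[
Q(\phi_n\Psi,\phi_n\Psi)=\frac1{2\mu}\int_{\R^2}|\n\phi_n|^2
+\sum_{i\in A,\ j\in B}e_ie_j\int_{\X_A\times\X_B}U_n(\xi_i-\eta_j)\Psi^2.
\]
If $U_n$ is replaced by the constant $U_n(0)$, the sum becomes $Z_AZ_BU_n(0)$. By \eqref{flat}, the error made in this replacement is at most
\[
\delta_n\sum_{i\in A,\ j\in B}|e_ie_j|\int_{\X_A\times\X_B}|\xi_i-\eta_j|^2\Psi^2,
\]
which tends to zero by \eqref{moment}. Since $U_n(0)\ge0$ and $Z_AZ_B\le0$, we conclude that
\begin{equation}\label{zero}
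\limsup_{n\to\infty}Q(\phi_n\Psi,\phi_n\Psi)\le0.
\end{equation}

Next, let $\zeta\in C_0^\infty(\X_{A\cup B})$. For large $n$, we have $\phi_n=1$ near the support of $\zeta$, so $\n_R(\phi_n\Psi)=0$ there. The eigenvalue equations for $\psi_A$ and $\psi_B$, tested against $\zeta$ with the other variables fixed, give
\begin{equation}\label{cross}
Q(\phi_n\Psi,\zeta)=\int_{\X_{A\cup B}}I\,\Psi\,\zeta=:b.
\end{equation}
The number $b$ does not depend on $n$.

We claim that $\zeta$ can be chosen so that $b\ne0$. The function $I\Psi$ is locally integrable and $\Psi>0$, so it suffices to show that $I\neq0$ on a set of positive measure. There are $v>0$ and a bounded set $G\subset\R^2$ of positive measure on which $V\ge v$. Fix $i\in A$ and $j\in B$. Consider the configurations in which $x_i-x_j\in G$ and every other pair of particles is at distance greater than $\rho$. They form a set of positive measure, and if $\rho$ is large, then $|I|\ge|e_ie_j|v/2$ on this set. This proves the claim.

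Replacing $\zeta$ by $-\zeta$ if necessary, we may assume that $b<0$. By \eqref{zero} and \eqref{cross}, for every $\eps>0$,
\[
\limsup_{n\to\infty}Q(\phi_n\Psi+\eps\zeta,\phi_n\Psi+\eps\zeta)\le2\eps b+\eps^2Q(\zeta,\zeta).
\]
We fix $\eps$ so small that the right side is negative, and then take $n$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $S$ is not stable. By Lemma~\ref{subadd}, there is a partition of $S$ into stable clusters $A_1,\dots,A_k$, with $k\ge2$, such that $E_S=\sum_lE_{A_l}$.

If the charges $Z_{A_l}$ were all positive or all negative, the splitting of $S$ into $A_1$ and its complement would violate \eqref{cond}. So after relabeling, $Z_{A_1}Z_{A_2}\le0$. By Lemma~\ref{subadd} and Theorem~\ref{two},
\[
E_S\le E_{A_1\cup A_2}+\sum_{l\ge3}E_{A_l}<\sum_{l\ge1}E_{A_l}=E_S,
\]
which is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{converse}}\label{sec4}

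A light particle sees a heavy cluster almost as a point charge. It can be attracted only when the cluster is unusually spread out. We first quantify this for a frozen cluster.

\begin{lemma}\label{frozen}
Let $c_1,\dots,c_l$ be real numbers with $c=\sum c_i>0$. There are positive constants $\kappa,K,\sigma$, depending only on the $c_i$, with the following property. For $\xi_1,\dots,\xi_l\in\R^2$, let
\[
W(y)=\sum_i\frac{c_i}{|y-\xi_i|},\qquad D=\max_i|\xi_i|.
\]
Then for all $\ell>0$ and $u\in H^1(\R^2)$,
\begin{equation}\label{lower}
\int\big(\ell|\n u|^2+Wu^2\big)\,dy\ge
\int\Big(\frac\kappa{\ell+|y|}-\frac K\ell\,\one_{\{D\ge\sigma(\ell+|y|)\}}\Big)u^2\,dy.
\end{equation}
\end{lemma}

\begin{proof}
After rescaling $y$ and the $\xi_i$ by $\ell$, we may assume that $\ell=1$. Put $c'=\sum|c_i|$ and $\Lambda=1+2c'/c\ge3$. For $|y|>\Lambda D$,
\[
\Big|W(y)-\frac c{|y|}\Big|\le\frac{c'D}{|y|(|y|-D)}\le\frac c{2|y|},
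\]
and so
\begin{equation}\label{far}
W(y)\ge\frac c{2|y|}\quad\text{for }|y|>\Lambda D.
\end{equation}
Let $\delta\in(0,1/(2\Lambda))$ be a small number, to be fixed below.

Suppose first that $D\le\delta$. By \eqref{far}, the left side of \eqref{lower} is at least $G(u)-\int wu^2$, where
\[
G(u)=\int|\n u|^2+\frac c2\int_{|y|>1/2}\frac{u^2}{|y|},\qquad
w(y)=\one_{\{|y|\le\Lambda\delta\}}\sum_i\frac{|c_i|}{|y-\xi_i|}.
\]
By the Poincar\'e inequality, $G(u)$ controls the square of the $H^1$ norm of $u$ on the unit disk. Consequently there is $\kappa\in(0,c/2)$ such that
\[
G(u)\ge2\kappa\int\frac{u^2}{1+|y|}.
\]
Since $\|w\|_{L^{3/2}}\le C\delta^{1/3}$, the H\"older and Sobolev inequalities also give $\int wu^2\le C\delta^{1/3}G(u)$. We fix $\delta$ so that $C\delta^{1/3}\le1/2$. Then \eqref{lower} holds, even without the negative term.

Now suppose that $D>\delta$. The disks $B_i$ of radius $\delta$ about the points $\xi_i$ lie in $\{|y|\le\Lambda D\}$. The Sobolev inequality on $B_i$ gives
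\[
\int_{B_i}\frac{u^2}{|y-\xi_i|}\le\frac1{c'}\int_{B_i}|\n u|^2+C\int_{B_i}u^2,
\]
where $C$ depends only on $\delta$ and $c'$. Outside $B_i$ we have $|y-\xi_i|^{-1}\le\delta^{-1}$. Together with \eqref{far}, this yields
\[
\int\big(|\n u|^2+Wu^2\big)\ge\frac c2\int_{|y|>\Lambda D}\frac{u^2}{|y|}-K'\int_{|y|\le\Lambda D}u^2,
\]
with $K'=c'(C+\delta^{-1})$. If $|y|\le\Lambda D$, then $1+|y|\le(\delta^{-1}+\Lambda)D$. So \eqref{lower} holds with $K=K'+\kappa$ and $\sigma=(\delta^{-1}+\Lambda)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
Let $B=S\setminus A$, and let $k$ be the number of its particles. Their charges all have the same sign, so $E_B=0$ and $\Theta_S\le E_A$. It is therefore enough to prove that $E_S\ge E_A$. If $A$ is a single particle, all the charges have the same sign and this is clear. We assume from now on that it is not.

We use the coordinates $\xi\in\X_A$ and $y_j=x_j-X_A$, $j\in B$. As in \eqref{split},
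\[
|\n f|_S^2=|\n_\xi f|_A^2+\frac1{2M_A}\Big|\sum_{j\in B}\n_{y_j}f\Big|^2+\sum_{j\in B}\frac1{2m_j}|\n_{y_j}f|^2.
\]
We discard the middle term and the repulsion within $B$, both of which are non-negative. Dividing $H_A-E_A$ equally among the particles of $B$, we see that it suffices to prove, for each $j\in B$, the form inequality
\begin{equation}\label{each}
\frac1k(H_A-E_A)-\ell\Delta_y+\sum_{i\in A}\frac{e_ie_j}{|y-\xi_i|}\ge0
\quad\text{on }\X_A\times\R^2,
\end{equation}
where $\ell=1/(2m_j)$.

We apply Lemma~\ref{frozen} for each fixed $\xi$, with $c_i=e_ie_j$; note that $\sum c_i=e_jZ_A>0$. Then we fix $y$ and put $s=\ell+|y|$. Inequality \eqref{each} will follow if, for all $g\in H^1(\X_A)$ and $s\ge\ell$,
\begin{equation}\label{fiber}
\frac1k\big(q_A(g)-E_A\|g\|^2\big)+\frac\kappa s\|g\|^2-\frac K\ell\int_{D(\xi)\ge\sigma s}g^2\ge0.
\end{equation}

Write $g=t\psi_A+g^\perp$, with $g^\perp$ orthogonal to $\psi_A$. By Lemma~\ref{ground}, there is $\gamma>0$ such that
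\[
q_A(g)-E_A\|g\|^2\ge\gamma\|g^\perp\|^2,
\]
and the number $P=\int D^2\psi_A^2$ is finite. Chebyshev's inequality gives
\[
\int_{D\ge\sigma s}g^2\le\frac{2Pt^2}{\sigma^2s^2}+2\|g^\perp\|^2.
\]
Since $s\ge\ell$, the left side of \eqref{fiber} is at least
\[
\frac{t^2}s\Big(\kappa-\frac{2KP}{\sigma^2\ell^2}\Big)+\Big(\frac\gamma k-\frac{2K}\ell\Big)\|g^\perp\|^2.
\]
This is non-negative once $\ell$ is large, that is, once $m_j$ is small.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{iff}]
In both parts, the stated condition implies \eqref{cond}, so it is sufficient by Theorem~\ref{main}.

For necessity in (1), we may assume that $Z_S\ge2$. Remove $Z_S-1$ positive particles. The remaining cluster $A$ has charge $1$, so it is stable by Theorem~\ref{main} or by convention. By Theorem~\ref{converse}, $S$ is not stable when the removed particles are light enough.

For necessity in (2), suppose that $|e_2|>e_1$. The cluster $A=\{1,2\}$ is stable by Theorem~\ref{main}, and $e_3Z_A>0$. Again Theorem~\ref{converse} applies. The case $|e_3|>e_1$ is the same.
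\end{proof}

\section{Proof of Theorem~\ref{thin} and further discussions}\label{sec5}

Denote the transverse coordinates by $z_i\in(-a,a)$. For a cluster $A$, let $E_A^a$ be the infimum, over normalized $f\in H_0^1(\X_A\times(-a,a)^A)$, of
\[
q_A^a(f)=\int\Big(|\n_xf|_A^2+\sum_{i\in A}\frac{|\partial_{z_i}f|^2}{2m_i}
+\sum_{i,j\in A,\ i<j}\frac{e_ie_jf^2}{\sqrt{|x_i-x_j|^2+(z_i-z_j)^2}}\Big).
\]
Stability in the well is defined as before, with $E_A^a$ in place of $E_A$. The convergence of a thin well to the planar model was studied for atoms by Tu\v sek \cite{tusek}. We need only the convergence of the lowest energy.

\begin{proof}[Proof of Theorem~\ref{thin}]
Let $E_A$ and $q_A$ refer to the planar Coulomb potential, and let
\[
\lambda_A=\sum_{i\in A}\frac{\pi^2}{8m_ia^2}
\]
be the lowest transverse energy. For $|z|\le2a$,
\[
0\le\frac1{|x|}-\frac1{\sqrt{|x|^2+z^2}}\le w_a(x):=\frac1{|x|}-\frac1{\sqrt{|x|^2+4a^2}},
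\]
and by scaling $\|w_a\|_{L^{3/2}(\R^2)}=Ca^{1/3}$. Put
\[
p(f)=\int\big(q_A(f(\cdot,z))-E_A\|f(\cdot,z)\|^2\big)\,dz\ge0.
\]
By \eqref{formbound}, the quantity $p(f)+\|f\|^2$ controls $\int(|\n_xf|_A^2+f^2)$. The H\"older and Sobolev inequalities in the variables $x_i-x_j$ therefore give
\[
\Big|q_A^a(f)-p(f)-E_A\|f\|^2-\sum_{i\in A}\frac{\|\partial_{z_i}f\|^2}{2m_i}\Big|
\le Ca^{1/3}\big(p(f)+\|f\|^2\big),
\]
with $C$ independent of $a$.

When $Ca^{1/3}\le1$, it follows that $E_A^a\ge\lambda_A+E_A-Ca^{1/3}$. Testing with the product of an almost minimizer of $q_A$ and of $\prod_i\cos(\pi z_i/2a)$ gives $E_A^a\le\lambda_A+E_A+Ca^{1/3}$. Hence
\[
E_A^a-\lambda_A\to E_A\quad\text{as }a\to0
\]
for every cluster $A$. Since $\lambda_S=\lambda_A+\lambda_B$ for each splitting, the finitely many strict inequalities $E_S<E_A+E_B$ of Theorem~\ref{main} persist for small $a$.
\end{proof}

\subsection{Further discussions}

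For the Coulomb potential, the proof of Theorem~\ref{two} does not need the positivity of the two eigenfunctions. It therefore applies to clusters containing any number of fermions, provided that the two clusters have no species in common.

\begin{prop}\label{foreign}
Let $V(x)=1/|x|$, and let $A,B$ be disjoint clusters with $Z_AZ_B\le0$. Let $\psi_A,\psi_B$ be normalized eigenfunctions of $H_A,H_B$ which satisfy \eqref{moment}, with eigenvalues $E,E'$. Let $\Pi$ be an orthogonal projection which fixes $\psi_A\psi_B$ and is a real linear combination of permutations of identical particles, each of which preserves $A$ and $B$. Then there is $f$ with $\Pi f=f$ and
\[
q_{A\cup B}(f)<(E+E')\|f\|^2.
\]
\end{prop}

\begin{proof}
Repeat the proof of Theorem~\ref{two} with $E+E'$ in place of $E_A+E_B$. The estimates \eqref{zero} and \eqref{cross} are unchanged. The function $I$ is real analytic on the complement of the collision set, which is connected and has full measure. Since $I\not\equiv0$, it is non-zero almost everywhere, and so $I\Psi\not\equiv0$. Finally, $\Pi$ fixes $\phi_n\Psi$ and $I\Psi$, so we may replace $\zeta$ by $\Pi\zeta$ without changing $b$.
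\end{proof}

For example, adding a particle of a new species, of any mass and charge, strictly lowers the energy of a stable neutral planar atom or molecule with fermionic electrons.

\begin{rem}
Theorem~\ref{main} also holds for anisotropic effective masses, given by positive definite $2\times2$ matrices. One defines $X_A=M_A^{-1}\sum m_ix_i$, and \eqref{split} remains valid with $1/\mu$ read as a matrix. The rest of the proof is unchanged.
\end{rem}

The cancellation in \eqref{zero} uses the fact that all pairs interact through the same function $V$. If two particles move in parallel planes at distance $d$, then
\[
\int_{\R^2}\Big(\frac1{\sqrt{|x|^2+d^2}}-\frac1{|x|}\Big)\,dx=-2\pi d,
\]
so terms of either sign can survive. This is the reason for the restriction on the width in Theorem~\ref{thin}, and it suggests the following question.

\begin{question}
{\it For which masses are three unit charges, not all of the same sign, stable in a quantum well of every width?}
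\end{question}

\begin{thebibliography}{99}

\bibitem{arv} E.~A.~G. Armour, J.-M. Richard and K. Varga, {\it Stability of few-charge systems in quantum mechanics}, Phys. Rep. {\bf 413} (2005), 1--90.

\bibitem{cfks} H.~L. Cycon, R.~G. Froese, W. Kirsch and B. Simon, {\it Schr\"odinger operators, with application to quantum mechanics and global geometry}, Springer, Berlin, 1987.

\bibitem{dek} P. Duclos, P. Exner and D. Krej\v{c}i\v{r}\'{\i}k, {\it Bound states in curved quantum layers}, Comm. Math. Phys. {\bf 223} (2001), 13--28.

\bibitem{gj} J. Goldstone and R.~L. Jaffe, {\it Bound states in twisting tubes}, Phys. Rev. B {\bf 45} (1992), 14100--14107.

\bibitem{gg} D.~K. Gridnev and C. Greiner, {\it Proof that the hydrogen-antihydrogen molecule is unstable}, Phys. Rev. Lett. {\bf 94} (2005), 223402.

\bibitem{ggg} D.~K. Gridnev, C. Greiner and W. Greiner, J. Math. Phys. {\bf 46} (2005), 052104.

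\bibitem{hill} R.~N. Hill, {\it Proof that the H$^-$ ion has only one bound state. Details and extension to finite nuclear mass}, J. Math. Phys. {\bf 18} (1977), 2316--2330.

\bibitem{ho} E.~A. Hylleraas and A. Ore, {\it Binding energy of the positronium molecule}, Phys. Rev. {\bf 71} (1947), 493--496.

\bibitem{keldysh} L.~V. Keldysh, {\it Coulomb interaction in thin semiconductor and semimetal films}, JETP Lett. {\bf 29} (1979), 658--661.

\bibitem{lampert} M.~A. Lampert, {\it Mobile and immobile effective-mass-particle complexes in nonmetallic solids}, Phys. Rev. Lett. {\bf 1} (1958), 450--453.

\bibitem{lt} E.~H. Lieb and W.~E. Thirring, {\it Universal nature of van der Waals forces for Coulomb systems}, Phys. Rev. A {\bf 34} (1986), 40--46.

\bibitem{lr} Z. Lu and J. Rowlett, {\it On the discrete spectrum of quantum layers}, J. Math. Phys. {\bf 53} (2012), 073519.

\bibitem{mak} K.~F. Mak et al., {\it Tightly bound trions in monolayer MoS$_2$}, Nature Materials {\bf 12} (2013), 207--211.

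\bibitem{mrw} A. Martin, J.-M. Richard and T.~T. Wu, {\it Stability of three-unit-charge systems}, Phys. Rev. A {\bf 46} (1992), 3697--3703.

\bibitem{mostaani} E. Mostaani et al., {\it Diffusion quantum Monte Carlo study of excitonic complexes in two-dimensional transition-metal dichalcogenides}, Phys. Rev. B {\bf 96} (2017), 075431.

\bibitem{pmc} J.~F. Perez, C.~P. Malta and F.~A.~B. Coutinho, {\it Bound states of $N$ particles: a variational approach}, J. Math. Phys. {\bf 26} (1985), 2262.

\bibitem{rfgs} J.-M. Richard, J. Fr\"ohlich, G.~M. Graf and M. Seifert, {\it Proof of stability of the hydrogen molecule}, Phys. Rev. Lett. {\bf 71} (1993), 1332--1334.

\bibitem{simon76} B. Simon, {\it The bound state of weakly coupled Schr\"odinger operators in one and two dimensions}, Ann. Physics {\bf 97} (1976), 279--288.

\bibitem{simon82} B. Simon, {\it Schr\"odinger semigroups}, Bull. Amer. Math. Soc. {\bf 7} (1982), 447--526.

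\bibitem{ss} L. Stauffer and B. St\'eb\'e, Phys. Rev. B {\bf 39} (1989), 5345.

\bibitem{sa} B. St\'eb\'e and A. Ainane, {\it Ground state energy and optical absorption of excitonic trions in two dimensional semiconductors}, Superlattices Microstruct. {\bf 5} (1989), 545--548.

\bibitem{tusek} M. Tu\v sek, {\it Atoms confined by very thin layers}, J. Math. Phys. {\bf 55} (2014), 112105.

\bibitem{usv} J. Usukura, Y. Suzuki and K. Varga, {\it Stability of two- and three-dimensional excitonic complexes}, Phys. Rev. B {\bf 59} (1999), 5652--5661.

\bibitem{wheeler} J.~A. Wheeler, {\it Polyelectrons}, Ann. New York Acad. Sci. {\bf 48} (1946), 219--238.

\bibitem{zhislin} G.~M. Zhislin, {\it A study of the spectrum of the Schr\"odinger operator for a system of several particles}, Trudy Moskov. Mat. Obshch. {\bf 9} (1960), 81--120.

\end{thebibliography}

\end{document}
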